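\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the logarithmic correction for largest-loop-first loop-erased random walk on $\mathbb{Z}^{4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take the first $n$ steps of a simple random walk on $\mathbb{Z}^{4}$, and delete a longest loop repeatedly until a simple path is left. Shiraishi and Watanabe showed that the expected length of this path is $n(\log n)^{-1/2+o(1)}$. We give a short proof, which bounds directly the probability that a given step is never deleted. It also shows that the factor $(\log n)^{o(1)}$ is at most $C(\log\log n)^{3/2}$. The upper bound uses only standard heat kernel bounds and the order of the expected capacity of the range.
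\end{abstract}

\section{Introduction}

A random walk path can be turned into a simple path by erasing its loops, and the outcome depends on the order of erasure. Erasing them as they appear gives Lawler's loop-erased random walk (LERW) \cite{Lawloop}. On $\mathbb{Z}^{4}$, this rule keeps on average an amount of order $n(\log n)^{-1/3}$ of the first $n$ steps \cite{Law4d}. Hattori and Mizuno \cite{HatMiz} used a different rule on the Sierpi\'nski gasket, in which larger loops are erased first. On $\mathbb{Z}^{d}$, Shiraishi and Watanabe \cite{SW} introduced the largest-loop-first (LLF) loop-erasure, which always removes a loop with the greatest number of steps (see Definition \ref{LLF}).

Let $S$ be a simple random walk on $\mathbb{Z}^{4}$, and let $L_{n}$ be the length of the LLF loop-erasure of $S[0,n]$. The main theorem of \cite{SW} states that the logarithmic correction of $E(L_{n})$ has exponent $1/2$. We prove it in the following stronger form.

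\begin{theorem}\label{main}
Let $d=4$. There are constants $c,C\in(0,\infty)$ such that, for all large $n$,
\[
c\,n(\log n)^{-\frac12}\le E(L_{n})\le C\,n(\log n)^{-\frac12}(\log\log n)^{\frac32}.
\]
In particular, $E(L_{n})=n(\log n)^{-\frac12+o(1)}$.
\end{theorem}

\begin{rem}
The lower bound is obtained as in \cite{SW}, from Lawler's count of cut times \cite{slowly}. What is new is the proof of the upper bound and its explicit error factor. Convergence of LLF LERW to Brownian motion is also shown in \cite{SW}. That argument does not rely on the upper bound, and we do not revisit it.
\end{rem}

We now compare the two proofs of the upper bound. The one in \cite{SW} adapts a method developed for the effective resistance and the graph distance on the trace \cite{exact,SWdist}. It shows that $\phi(n)=E(L_{n})/n$ is slowly varying and satisfies
\[
\phi(2n)\le\phi(n)\Big\{1-(1-o(1))\frac{\log 2}{2\log n}\Big\}.
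\]
The exponent is read off from the constant in this inequality. One therefore needs sharp asymptotics for long-range intersections. One also needs concentration of the erased length and the existence of nearby cut times, both conditionally on such an intersection.

Our proof uses none of these. Fix a step of the walk and consider a longest loop containing it. The step can survive only if this loop is broken by another loop that is at least as long. Suppose that the second loop has length about $2^{k}$. Then two things happen.
\begin{itemize}
\item Near the step, two loops cross. This has probability $O(k^{-3/2})$ (Lemma \ref{cross}).
\item No loop longer than $2^{k+1}$ contains the step. Given the walk near the step, this has probability at most $(k/\log n)^{1/2}$, up to powers of $\log\log n$ (Lemmas \ref{avoid} and \ref{far}).
\end{itemize}
Summing the product over $k\le\log_{2}n$ gives the theorem. No constant has to be computed, because the exponent $1/2$ comes from the Cauchy--Schwarz inequality.

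Several of the ideas have earlier sources. The longest loop across a given time is also the central object in \cite{SWdist,SW}. Lemma \ref{avoid} adapts two devices of Lawler: comparing two walks with three by Cauchy--Schwarz \cite{Law82,Lawb}, and combining a last-exit decomposition with translation invariance \cite[Theorem 3.6.1]{Lawb}. We apply the latter with a truncated Green's function. The exponential moment in that lemma comes from Khas'minskii's argument \cite{Khas}. Bounding the capacity of the range by a sum over independent blocks is standard; see \cite[Section 2]{ASS}.

We do not decide here whether the factor $(\log\log n)^{3/2}$ can be removed, as it can for the graph distance \cite{SWdist}.

Section 2 contains the definitions and the known estimates that we use. Theorem \ref{main} is proved in Section 3.

\section{Notation and preliminaries}

We take $S=(S(j))_{j\in\mathbb{Z}}$ to be a two-sided simple random walk on $\mathbb{Z}^{4}$ with $S(0)=0$, and we put $p_{j}(x)=P(S(j)=x)$. The symbols $P^{x}$ and $E^{x}$ refer to the walk with $S(0)=x$. We write $S[a,b]$ both for the path between times $a$ and $b$ and for the set of sites it visits. All times are integers. The letters $c$ and $C$ stand for positive universal constants, which may change from line to line.

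\begin{dfn}
Let $\lambda$ be a nearest-neighbour path. Its step $t$ is the move from $\lambda(t)$ to $\lambda(t+1)$. A loop of $\lambda$ is a time interval $[a,b]$ with $a<b$ and $\lambda(a)=\lambda(b)$. Its length is $b-a$, and it covers the steps $t$ with $a\le t<b$. A path without loops is called simple.
\end{dfn}

\begin{dfn}[\cite{SW}]\label{LLF}
Given a finite path that is not simple, choose a longest loop (the leftmost one in case of a tie) and delete the steps it covers. Repeat this with the new path, measuring lengths in the new path, until a simple path is reached. The result is the LLF loop-erasure. A step of the original path survives if it is never deleted.
\end{dfn}

Thus $L_{n}$ is the number of surviving steps of $S[0,n]$.

For a finite set $A\subset\mathbb{Z}^{4}$ and $z\in A$, let
\[
e_{A}(z)=P^{z}\big(S[1,\infty)\cap A=\emptyset\big),\qquad \Capa(A)=\sum_{z\in A}e_{A}(z).
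\]
Capacity is translation invariant and at most $|A|$. It is also monotone and subadditive \cite[Proposition 2.2.1]{Lawb}. We quote three estimates.

\begin{itemize}
\item The local central limit theorem \cite[Theorem 1.2.1]{Lawb} gives
\begin{equation}\label{heat}
p_{j}(x)\le C(j+1)^{-2}\qquad(j\ge0,\ x\in\mathbb{Z}^{4}).
\end{equation}
\item By \cite[Corollary 1.4]{ASS}, which is deduced from \cite[Corollary 4.2.5]{Lawb},
\begin{equation}\label{cap}
E\big(\Capa(S[0,m])\big)\le\frac{Cm}{\log m}\qquad(m\ge2).
\end{equation}
\item Call $t\in[0,n-1]$ a cut time if $S[0,t]\cap S[t+1,n]=\emptyset$, and let $\mathcal{C}_{n}$ be the number of cut times. By \cite{slowly}, for all large $n$,
\begin{equation}\label{cut}
E(\mathcal{C}_{n})\ge c\,n(\log n)^{-\frac12}.
\end{equation}
This is needed only for the lower bound.
\end{itemize}

We also use the standard fact that, if the coordinates of $x$ have even sum, then
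\begin{equation}\label{tv}
\sum_{z}|p_{T}(z-x)-p_{T}(z)|\le C|x|\,T^{-\frac12}\qquad(T\ge1).
\end{equation}
Indeed, by the triangle inequality it is enough to treat $x$ with two coordinates equal to $\pm1$ and the other two equal to $0$. Couple the walks from $0$ and $x$ by reflection in the hyperplane $\{z:z\cdot x=1\}$. They have met by time $T$ unless the lazy one-dimensional walk $S\cdot x$ has not yet reached $1$, which has probability $O(T^{-1/2})$.

Finally, under $P^{x}$, the last visit to $A$ takes place at time $j$ and site $z$ with probability $p_{j}(z-x)e_{A}(z)$. Summing over $j\ge m$ and using transience and \eqref{heat}, we get
\begin{equation}\label{hit}
P^{x}\big(S[m,\infty)\cap A\ne\emptyset\big)\le\frac{C\Capa(A)}{m}\qquad(m\ge1,\ x\in\mathbb{Z}^{4}).
\end{equation}
If $x\in A$, there is almost surely a last visit. Summing over $j<T$ then gives
\begin{equation}\label{last}
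P^{x}\big(S[T,\infty)\cap A=\emptyset\big)=\sum_{z\in A}G_{T}(z-x)\,e_{A}(z),\qquad\text{where }G_{T}=\sum_{j=0}^{T-1}p_{j}.
\end{equation}

\section{Proof of Theorem \ref{main}}

We start with a deterministic lemma. It is the only place where the erasing rule is used.

\begin{lem}\label{det}
Let $t$ be a step of a finite path $\lambda$.
\begin{itemize}
\item[(i)] If no loop of $\lambda$ covers $t$, then $t$ survives.
\item[(ii)] If $t$ survives and is covered by a loop $[a,b]$ of $\lambda$, then $\lambda$ has a loop $[u,v]$ with $v-u\ge b-a$ such that $a<v\le t$ or $t<u<b$.
\end{itemize}
\end{lem}

\begin{proof}
Label the steps by their times in $\lambda$. During the erasure, the remaining steps keep their order and their endpoints. Consider one stage, and let $u$ and $v-1$ be the smallest and largest labels deleted in it. Then $[u,v]$ is a loop of $\lambda$, at most $v-u$ steps are deleted in this stage, and no step covered by $[u,v]$ remains afterwards. In particular, every deleted step is covered by a loop of $\lambda$, which is (i).

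For (ii), some step covered by $[a,b]$ must be deleted, since the final path is simple. Take the first stage at which this happens, with $[u,v]$ as above. Just before it, the loop $[a,b]$ is intact. As a longest loop is removed, we have $v-u\ge b-a$. The loops $[u,v]$ and $[a,b]$ cover a common step, so $a<v$ and $u<b$. Since $t$ survives, $[u,v]$ does not cover $t$, so $v\le t$ or $t<u$.
\end{proof}

The lemma leads to the following two events.

\begin{dfn}\label{events}
Let $0\le t<n$, $k\ge1$ and $r=2^{k}$.
\begin{itemize}
\item $B_{k}(t)$ is the event that $S$ has loops $[a,b]$ and $[u,v]$ such that $[a,b]$ covers $t$,
\[
b-a\le2r,\qquad r\le v-u\le2r,
\]
and either $a<v\le t$ or $t<u<b$.
\item $F_{k}(t)$ is the event that no loop of $S[0,n]$ of length greater than $2r$ covers $t$.
\end{itemize}
\end{dfn}

The event $B_{k}(t)$ depends only on the increments of $S$ in $[t-4r,t+4r]$.

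If no loop of $S[0,n]$ covers $t$, then $F_{1}(t)$ occurs. If $t$ survives although it is covered, apply Lemma \ref{det}(ii) to a \emph{longest} loop $[a,b]$ of $S[0,n]$ covering $t$, and choose $k$ with $2^{k}\le v-u<2^{k+1}$. Then both $B_{k}(t)$ and $F_{k}(t)$ occur. Every loop of $S[0,n]$ has length between $2$ and $n$, so
\begin{equation}\label{decomp}
P(t\text{ survives})\le P\big(F_{1}(t)\big)+\sum_{1\le k\le\log_{2}n}P\big(B_{k}(t)\cap F_{k}(t)\big).
\end{equation}

We first estimate the probability that two loops cross.

\begin{lem}\label{cross}
For all $k\ge1$ and all $t$, we have $P(B_{k}(t))\le Ck^{-\frac32}$.
\end{lem}

\begin{proof}
We may assume that $t=0$ and $k\ge4$. The time reversal $j\mapsto1-j$ exchanges the two alternatives in the definition of $B_{k}(0)$. It is therefore enough to bound the probability of the event $B$ that the alternative $a<v\le0$ holds.

Let $H[s,s']$ be the event that some loop of length at least $r$ has its right endpoint in $[s,s']$. Let $2\le m\le r/2$. On $H[s,s+m]$, the walk run backwards from time $s$ visits $S[s,s+m]$ after at least $r/2$ steps. This backward walk is independent of the increments in $[s,s+m]$, so \eqref{hit} and \eqref{cap} give
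\[
P\big(H[s,s+m]\big)\le\frac{Cm}{r\log m}.
\]
Put $y=\lfloor r/\sqrt{k}\rfloor$, so that $\sqrt{r}\le y\le r/2$, and put $H=H[-2r,-y]$. Applying the last bound to $[-y,0]$, and to four intervals of length $r/2$, we obtain
\begin{equation}\label{H}
P\big(H[-y,0]\big)\le Ck^{-\frac32},\qquad P(H)\le Ck^{-1}.
\end{equation}

Suppose that $B$ occurs and $H[-y,0]$ does not. Then $-2r\le a<v<-y$ and $b>0$. Hence $H$ occurs, and $S[0,\infty)$ meets $S[-2r,-y]$. The event $H$ is determined by the increments before time $-y$. Conditioning on these and using \eqref{hit}, we find
\begin{equation}\label{B}
P(B)\le Ck^{-\frac32}+\frac{C}{y}\,E\big(\Capa(S[-2r,-y])\,;\,H\big).
\end{equation}

To bound the expectation, cut $[-2r,0]$ into $2r/h$ intervals of length $h=2^{\lfloor k/2\rfloor}$. Let $Z$ be the sum of the capacities of the corresponding pieces of $S$, so that $\Capa(S[-2r,-y])\le Z$. The summands are independent and at most $h+1$, whence $\Var(Z)\le Cr^{3/2}$. Also $E(Z)\le Cr/k$ by \eqref{cap}. Together with \eqref{H}, this gives
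\[
E(Z;H)\le E(Z)P(H)+\Var(Z)^{\frac12}\le Crk^{-2}+Cr^{\frac34}\le Crk^{-2}.
\]
Since $r/y\le2\sqrt{k}$, the lemma follows from \eqref{B}.
\end{proof}

The next lemma is the source of the exponent $1/2$.

\begin{lem}\label{avoid}
Let $W$ and $X$ be independent simple random walks on $\mathbb{Z}^{4}$ started at the origin. For all $N\ge3$ and $T\ge2$,
\[
P\big(W[0,N]\cap X[T,\infty)=\emptyset\big)\le C\Big(\frac{\log T\,\log\log N}{\log N}\Big)^{\frac12}.
\]
\end{lem}

\begin{proof}
Call the probability $q$, and take $S$ independent of $X$. The sets $S[-N,0]$ and $S[0,N]$ are independent copies of $W[0,N]$. Conditioning on $X$ and applying the Cauchy--Schwarz inequality, we get
\[
q^{2}\le P\big(S[-N,N]\cap X[T,\infty)=\emptyset\big).
\]
Let $A=S[0,N]$ and $0\le t\le N$. The set $A-S(t)$ has the law of $S[-t,N-t]$, which is contained in $S[-N,N]$. Thus, by \eqref{last},
\[
q^{2}\le P\big(A\cap(S(t)+X[T,\infty))=\emptyset\big)=E\Big(\sum_{z\in A}G_{T}(z-S(t))\,e_{A}(z)\Big).
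\]
Sum this over $t$, and write $U(z)=\sum_{t=0}^{N}G_{T}(z-S(t))$. Since $0\le e_{A}\le1$, for every $\mu>0$ we have
\begin{equation}\label{U}
(N+1)q^{2}\le E\Big(\sum_{z\in A}U(z)e_{A}(z)\Big)\le\mu\,E\big(\Capa(A)\big)+\sum_{s=0}^{N}E\big[(U(S(s))-\mu)^{+}\big].
\end{equation}

Splitting the sum that defines $U(S(s))$ at $t=s$, we see that it is at most the sum of two independent copies of $V=\sum_{i\ge0}G_{T}(S(i))$. By \eqref{heat}, for every $x$,
\[
E^{x}(V)=\sum_{j<T}\sum_{i\ge0}p_{i+j}(x)\le C\log T=:\kappa.
\]
Ordering the times and applying the Markov property repeatedly gives
\[
E(V^{m})\le m!\sum_{0\le i_{1}\le\dots\le i_{m}}E\big[G_{T}(S(i_{1}))\cdots G_{T}(S(i_{m}))\big]\le m!\,\kappa^{m}.
\]
Hence $E(e^{V/(2\kappa)})\le2$, and so $E(e^{U(S(s))/(2\kappa)})\le4$. Choose $\mu=2\kappa\log\log N$. The inequality $w^{+}\le2\kappa e^{w/(2\kappa)}$ yields
\[
E\big[(U(S(s))-\mu)^{+}\big]\le8\kappa e^{-\mu/(2\kappa)}=\frac{8\kappa}{\log N}.
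\]
Inserting this and \eqref{cap} into \eqref{U}, we conclude that $q^{2}\le C\kappa\log\log N/\log N$.
\end{proof}

We now deduce a bound on $F_{k}(t)$ that holds whatever the walk does near $t$. From here on, $n$ is large and $\ell=\log\log n$.

\begin{lem}\label{far}
Let $\sqrt{n}\le t\le n-\sqrt{n}$, $k\ge1$ and $\rho=2^{k+2}$. Let $\mathcal{F}$ be the $\sigma$-field generated by the increments of $S$ in $[t-\rho,t+\rho]$. Then
\[
P\big(F_{k}(t)\,\big|\,\mathcal{F}\big)\le C\Big(\frac{(k+\ell)\,\ell}{\log n}\Big)^{\frac12}.
\]
\end{lem}

\begin{proof}
Let $N=\lfloor n^{1/4}\rfloor$. If $\rho>N$, then $k\ge c\log n$ and the bound is trivial. So assume that $\rho\le N$. Then $t-\rho-N\ge0$, and $M:=n-t-\rho\ge\sqrt{n}/2$. The walks
\[
W(j)=S(t-\rho-j)-S(t-\rho),\qquad X(j)=S(t+\rho+j)-S(t+\rho)
\]
are independent of each other and of $\mathcal{F}$. The vector $x=S(t+\rho)-S(t-\rho)$ is $\mathcal{F}$-measurable, has even coordinate sum, and satisfies $|x|\le2\rho$. We treat it as fixed.

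On $F_{k}(t)$, the sets $W[0,N]$ and $x+X[0,M]$ are disjoint, because a common point would give a loop of $S[0,n]$ of length at least $2\rho$ covering $t$. Therefore, with $T=\rho^{2}\lceil\log n\rceil^{2}$,
\begin{align*}
P\big(F_{k}(t)\,\big|\,\mathcal{F}\big)\le{}&P\big(W[0,N]\cap(x+X[M,\infty))\ne\emptyset\big)\\
&+P\big(W[0,N]\cap(x+X[T,\infty))=\emptyset\big).
\end{align*}
By \eqref{hit}, the first term is at most $C(N+1)/M\le Cn^{-1/4}$. By \eqref{tv} and the Markov property at time $T$, replacing $x$ by $0$ changes the second term by at most $C\rho/\sqrt{T}\le C/\log n$. It remains to apply Lemma \ref{avoid}, noting that $\log T\le C(k+\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cut times are exactly the steps not covered by any loop of $S[0,n]$. Lemma \ref{det}(i) gives $L_{n}\ge\mathcal{C}_{n}$, and the lower bound follows from \eqref{cut}.

For the upper bound, let $\sqrt{n}\le t\le n-\sqrt{n}$. The event $B_{k}(t)$ belongs to the $\sigma$-field of Lemma \ref{far}. Hence \eqref{decomp} and Lemmas \ref{cross} and \ref{far} give
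\[
P(t\text{ survives})\le C\Big(\frac{\ell}{\log n}\Big)^{\frac12}\sum_{1\le k\le\log_{2}n}\frac{(k+\ell)^{\frac12}}{k^{\frac32}}\le\frac{C\,\ell^{\frac32}}{(\log n)^{\frac12}}.
\]
Here the bound on $P(F_{1}(t))$ is absorbed in the term $k=1$. For the last inequality, each summand is at most $k^{-1}+\ell^{1/2}k^{-3/2}$, so the sum is $O(\ell)$. Summing over $t$, and bounding the contribution of the other $O(\sqrt{n})$ steps trivially, completes the proof.
\end{proof}

\begin{rem}
The rule for breaking ties plays no role. What matters is the inequality $v-u\ge b-a$ in Lemma \ref{det}(ii). It fails for chronological erasure, where a long loop can be broken by a short loop around its starting point.
\end{rem}

\end{document}
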